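\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Simple connectedness in positive characteristic]
{Simple connectedness of semi-log canonical Fano pairs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 14E30, 14F35, 14G17.}
\keywords{log Fano pairs, semi-log canonical pairs, fundamental groups, positive characteristic}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\KK}{\mathbb K}
\newcommand{\eps}{\varepsilon}
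\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a connected semi-log canonical Fano pair in characteristic $p>0$ has trivial \'etale fundamental group, provided that its normalization has a log resolution. There is no restriction on $p$ or on the dimension, and no Frobenius splitting is assumed. We also show that log canonical Fano contractions of threefolds preserve the \'etale fundamental group in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fujino conjectured that complex Fano pairs with semi-log canonical or quasi-log canonical singularities are simply connected \cite[Conjectures 1.3 and 1.4]{F1}. Our main result is the semi-log canonical conjecture in positive characteristic, for pairs with a log resolution. We call a connected scheme \emph{simply connected} if its \'etale fundamental group is trivial.

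\begin{thm}[Main theorem]\label{main}
Let $(X,\Delta)$ be a connected projective semi-log canonical pair over an algebraically closed field of characteristic $p>0$ whose normalization has a log resolution. Let $f:X\to Z$ be a surjective morphism with connected fibers onto a projective scheme. Assume that
$$
-(K_X+\Delta)-f^*H
$$
is nef for some ample $\mathbb Q$-line bundle $H$ on $Z$. Then $Z$ is simply connected.

In particular, if $-(K_X+\Delta)$ is ample, then $X$ is simply connected.
\end{thm}

The case $K_X+\Delta\sim_{\mathbb Q}-f^*H$ is the basic source of quasi-log canonical Fano pairs $[Z,-H]$. We point out two limitations. We do not treat the more general quasi-log structures of \cite{F1}, whose boundaries may have negative coefficients. We also cannot remove the assumption on log resolutions. It holds trivially for simple normal crossing pairs, and it holds in dimension at most three by \cite{CP}. Thus we obtain:

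\begin{cor}
Let $(X,\Delta)$ be a connected projective semi-log canonical pair over an algebraically closed field of characteristic $p>0$ such that $-(K_X+\Delta)$ is ample. If $\dim X\le3$, or if $(X,\Delta)$ is a simple normal crossing pair, then $X$ is simply connected.
\end{cor}

The same method gives an analogue of the results of Koll\'ar and Takayama on fundamental groups and contractions (\cite{K1}, \cite{Ta}).

\begin{thm}[Fano contractions]\label{rel}
Let $(X,\Delta)$ be a log canonical pair over an algebraically closed field of characteristic $p>0$. Let $\pi:X\to U$ be a projective morphism such that $\pi_*\cO_X=\cO_U$ and $-(K_X+\Delta)$ is $\pi$-ample. If $u\in U$ is a closed point and $(X,\Delta,\mathfrak m_u\cO_X)$ has a log resolution, then $\pi^{-1}(u)$ is simply connected.

In particular, if $\dim X\le 3$, then $\pi$ induces an isomorphism of \'etale fundamental groups.
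\end{thm}

Over $\mathbb C$, the triviality of the \'etale fundamental group is \cite[Corollary 1.2]{F1}, and the topological conjectures were settled in \cite{FL} and \cite{F2}. The proof in \cite{F1} rests on the vanishing of $H^i(X,\cO_X)$ for $i>0$. In characteristic $p$ this fails even for smooth Fano fourfolds \cite{WW}. Simple connectedness is known there for smooth projective separably rationally connected varieties (Koll\'ar, see \cite{De}) and for globally $F$-regular projective varieties (see \cite{LL}). For threefolds with $p>5$, the minimal model program gives rational chain connectedness of varieties of Fano type \cite{GNT} and a connectedness theorem for non-klt loci \cite{NT}. We use neither Kodaira-type vanishing nor the minimal model program.

The main step is Theorem \ref{strata}: there is a unique minimal log canonical stratum, and its normalization has a purely inseparable cover whose tangent sheaf has positive slopes. Such a variety is simply connected (Section \ref{s3}). In Section \ref{s4} we show that a normal projective variety without such a cover carries a \emph{rigid function}. In Sections \ref{s5} and \ref{s6} we use determinants over the subfield of $p^e$-th powers to exclude rigid functions on minimal strata, and to prove uniqueness. These determinants take the place of subadjunction and of the vanishing theorem.

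The closest earlier work is that of Jovinelly, Lehmann, and Riedl \cite{JLR}, who construct very free curves on purely inseparable covers of globally $F$-regular varieties; see also \cite{Sh}. The proof of Lemma \ref{gap} is their refinement of an argument of Mehta and Ramanathan. Other borrowed ideas are credited where they are used.

From now on, $k$ is an algebraically closed field of characteristic $p>0$, and all schemes are defined over $k$. The letters $q$ and $Q$ denote powers of $p$.

\section{Preliminaries}

\begin{notation}[Pairs]
Varieties are integral, and boundaries have rational coefficients. For log canonical and semi-log canonical pairs, see \cite{K2}. The normalization of a semi-log canonical pair always carries the conductor as part of its boundary.

A \emph{log resolution} $(Y,B)$ of a log canonical pair $(X,\Delta)$ is a projective birational morphism from a smooth variety $Y$ such that $K_Y+B$ is the pull-back of $K_X+\Delta$ and $\Supp B$ is a simple normal crossing divisor. For a log resolution of $(X,\Delta,\mathfrak a)$ we also require that $\mathfrak a\cO_Y=\cO_Y(-G)$ and that $\Supp B\cup\Supp G$ be a simple normal crossing divisor.

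The \emph{strata} of $(Y,B)$ are $Y$ and the irreducible components of the intersections of components of $B^{=1}$. The strata other than $Y$ are the centers of the divisorial valuations of log discrepancy zero. For a component $E$ of $B^{=1}$ we put $B_E=(B-E)|_E$. The strata of $(E,B_E)$ are the strata of $(Y,B)$ contained in $E$.
\end{notation}

\begin{notation}[Slopes]
Let $V$ be a normal projective variety of dimension $d\geq1$, and let $H$ be a nef divisor with $H^{d-1}\not\equiv0$. Sheaves on $V$ are coherent and torsion-free, and \emph{we ignore closed subsets of codimension two}. On a finite normal cover $\pi:V'\to V$ we put $\deg\cE=c_1(\cE)\cdot(\pi^*H)^{d-1}/\deg\pi$. We omit finite pull-backs from the notation. The absolute Frobenius is denoted by $F$.

After pull-back to the cover with function field $k(V)^{1/q}$ for $q\gg0$, the Harder--Narasimhan filtration of a sheaf $\cE$ has strongly semistable factors. We call its members the \emph{steps} of $\cE$, and regard them as subspaces of $\cE\otimes k(V)^{\rm perf}$. Its slopes, repeated according to rank, are
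$$
\lambda_{\max}(\cE)=\lambda_1(\cE)\ge\dots\ge\lambda_{\rk\cE}(\cE)=\lambda_{\min}(\cE).
$$
The \emph{gap} of a nonzero proper step $\cS$ is $\lambda_{\min}(\cS)-\lambda_{\max}(\cE/\cS)$. We write $\mu_{\min}(\cE)$ for the usual minimal slope on $V$. We use the following facts.
\begin{itemize}
\item[(a)] Finite pull-back preserves the $\lambda_i$, and $F^*$ multiplies them by $p$.
\item[(b)] The slopes of $\cE\otimes\cE'$ are the numbers $\lambda_i(\cE)+\lambda_j(\cE')$. There is no nonzero map $\cE\to\cE'$ if $\lambda_{\min}(\cE)>\lambda_{\max}(\cE')$.
\item[(c)] Let $0\to\cE'\to\cE\to\cE''\to0$ be exact. The sum of the $j$ smallest slopes of $\cE$ is at least the same sum for $\cE'\oplus\cE''$, and $\lambda_{\max}(\cE)\le\lambda_{\max}(\cE'\oplus\cE'')$. The two sheaves have the same slopes if $\lambda_{\min}(\cE')\ge\lambda_{\max}(\cE'')$.
\end{itemize}
For smooth $V$, the existence of the steps and the tensor product formula are \cite[Theorems 2.7 and 6.1]{La}. The normal case follows by passing to a smooth alteration, whose exceptional divisors have degree zero.
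\end{notation}

\begin{lem}\label{gap}
Let $\cS$ be a step of $\cE$ with gap $\gamma$. If $\cS$ is not defined over $k(V)$, then there is a saturated subsheaf $\cG\subsetneq T_V$, closed under brackets and $p$-th powers, such that $\lambda_{\max}(T_V/\cG)\le-p\gamma$.

Consequently, if $\mu_{\min}(T_V)\ge-\eta$ with $\eta\ge0$, then every step with gap greater than $\eta$ is defined over $k(V)$, and $\lambda_{\min}(\cE)\ge\mu_{\min}(\cE)-\eta\rk\cE$.
\end{lem}

\begin{proof}
Take the least $e\ge1$ such that $\cS$ is defined over $k(V)^{1/p^e}$. Then $\cS$ corresponds to a saturated subsheaf $\cS'\subset F^{e*}\cE$. By Cartier descent, the canonical connection $\nabla$ does not preserve $\cS'$. Hence $\xi\mapsto\nabla_\xi$ gives a nonzero linear map
\begin{equation}\label{sff}
T_V\to\mathcal Hom(\cS',F^{e*}\cE/\cS').
\end{equation}
Its target has $\lambda_{\max}=-p^e\gamma$. Its kernel $\cG$ is closed under brackets and $p$-th powers, since $\nabla$ has zero curvature and zero $p$-curvature.

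For the last inequality, take the largest proper step $\cS$, possibly zero, that is defined over $k(V)$. The slopes of $\cE/\cS$ differ by at most $\eta\rk\cE$, and their average is at least $\mu_{\min}(\cE)$.
\end{proof}

\begin{notation}[Models]
Let $H$ be ample. A \emph{model} of $V$ is a subfield $A\subset k(V)^{\rm perf}$, finitely generated over $k$, whose perfection is $k(V)^{\rm perf}$. It is the function field of a normal projective variety $V_A$ with the same underlying space as $V$. An inclusion $A'\subset A$ gives a finite universal homeomorphism $V_A\to V_{A'}$. We compare sheaves and compute slopes after pull-back to a model containing $k(V)$ and all the fields involved.

If $A^p\subset A'\subset A$, let $T_{A/A'}$ be the sheaf of $A'$-linear derivations on $V_A$. We put $T_A=T_{A/A^p}=T_{V_A}$. The local rings in codimension one have relative $p$-bases. So, for $A^p\subset A''\subset A'\subset A$, we have an exact sequence
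\begin{equation}\label{tower}
0\to T_{A/A'}\to T_{A/A''}\to T_{A'/A''}\to0.
\end{equation}
Applying it twice, we get Ekedahl's sequence \cite{Ek}
\begin{equation}\label{ek}
0\to T_A/T_{A/A'}\to T_{A'}\to F^*T_{A/A'}\to0.
\end{equation}

For models $A'\subset A$ with $\pi:V_A\to V_{A'}$, the \emph{loss} $\ell(A/A')$ is the least $\ell\ge0$ such that $\lambda_{\min}(\pi_*\cE)\ge\lambda_{\min}(\cE)-\ell$ for every sheaf $\cE$ on $V_A$. It is subadditive in towers. If $A^p\subset A'$, the powers of the ideal of the diagonal filter $\pi^*\pi_*\cE$ with factors
\begin{equation}\label{trunc}
\cE\otimes\mathsf T^a(T_{A/A'}^\vee),\qquad 0\le a\le(p-1)\rk T_{A/A'}.
\end{equation}
Here $\mathsf T^a$ is the degree $a$ part of the symmetric algebra modulo the $p$-th powers of linear elements. It is a quotient of the $a$-th tensor power, and symmetrization embeds it into that tensor power. In particular,
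\begin{equation}\label{loss}
\ell(A/A')\le(p-1)d\max\{0,\lambda_{\max}(T_{A/A'})\}.
\end{equation}
\end{notation}

\section{Positive tangent sheaves and simple connectedness}\label{s3}

In this section and the next, $V$ is a normal projective variety of dimension $d\ge1$ and $H$ is ample. We use the incidence variety as in \cite{Fl}.

\begin{lem}\label{curve}
Let $d\ge2$, let $\lambda_{\min}(T_V)>0$, and let $\widetilde V\to V$ be a connected finite \'etale cover. Then there is a morphism $\varphi:C\to V_{\rm reg}$ from a smooth projective curve of genus at least two such that $\varphi^*T_V$ is ample and $C\times_V\widetilde V$ is connected.
\end{lem}

\begin{proof}
We may assume that $H=\pi^*\cO(1)$ for a finite morphism $\pi:V\to\mathbb P^d$. We normalize degrees on $\mathbb P^d$. Put $\cF=\pi_*F^{e*}T_V$, and let $\cF''$ be its last Harder--Narasimhan quotient. It is strongly semistable by Lemma \ref{gap}. Duality gives a nonzero map $F^{e*}T_V\to\pi^*\cF''\otimes\omega_{V/\mathbb P^d}$. Thus
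$$
\mu_{\min}(\cF)\ge p^e\lambda_{\min}(T_V)-\deg\omega_{V/\mathbb P^d}.
$$
Fix $e$ such that this is positive, and fix $0<\eta<\mu_{\min}(\cF)/\rk\cF$.

Let $\mathcal M_a$ be the kernel of $H^0(\cO(a))\otimes\cO\to\cO(a)$ on $\mathbb P^d$. It is semistable in every characteristic \cite[Corollary 7.1]{Br}, and its slope tends to zero as $a\to\infty$. Fix $a_0$ such that $\mathcal M_{a_0}$ has slope at least $-\eta$. For $a\ge a_0$, the bundle $\mathcal M_a$ is a quotient of a direct sum of copies of $\mathcal M_{a_0}$. By the restriction theorem \cite{MR}, we can choose $a_1,\dots,a_{d-1}\ge\max\{a_0,4\}$ such that $\mathcal M_{a_0}$ and the Harder--Narasimhan factors of $\cF$ are semistable on a general complete intersection curve of this type.

Let $I\subset\mathbb P^d\times\prod_i|\cO(a_i)|$ be the universal complete intersection. We polarize it by the pull-back of an ample divisor on $\prod_i|\cO(a_i)|$. After rescaling, slopes on $I$ are slopes on the generic curve divided by its degree. The sheaf $T_{I/\mathbb P^d}$ is a quotient of a direct sum of twists of the $\mathcal M_{a_i}$ by line bundles of degree zero. Since $T_{\mathbb P^d}$ is globally generated, $\mu_{\min}(T_I)\ge-\eta$. By Lemma \ref{gap}, the pull-back of $\cF$ to $I$ has $\lambda_{\min}>0$. So $\cF$ is ample on the generic curve, and therefore on a general complete intersection curve $C'$.

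By Bertini's irreducibility theorem, the inverse images of $C'$ in $V$ and in $\widetilde V$ are irreducible. Let $C$ be the normalization of $\pi^{-1}(C')_{\rm red}\subset V_{\rm reg}$. Then $F^{e*}T_V|_C$ is a quotient of the ample bundle $\cF|_C$. Hence $T_V|_C$ is ample.
\end{proof}

We now degenerate the curve, in the spirit of \cite{GHS}.

\begin{prop}\label{sc}
If $V$ has a model $A$ with $\lambda_{\min}(T_A)>0$, then $V$ is simply connected.
\end{prop}

\begin{proof}
We may replace $V$ with $V_A$. The assumption passes to finite \'etale covers. So, if $V$ is not simply connected, we may assume that there is a nonzero class $\alpha\in H^1(V,\mathbb Z/l)$ for some prime $l$.

Take $\varphi:C\to V_{\rm reg}$ as in Lemma \ref{curve}, so that $\varphi^*\alpha\ne0$. After composing with a power of the $k$-linear Frobenius, we have $H^1(C,\varphi^*T_V)=0$. Then the relative scheme of morphisms to $V$ is smooth at $\varphi$ over the moduli stack of curves of genus $g=g(C)$. Hence a geometric generic curve $\overline C$ of genus $g$ has a morphism to $V$ under which $\alpha$ pulls back to a nonzero class. Let us call such a class \emph{induced}.

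Let $C_0$ be any stable curve of genus $g$. We can realize $\overline C$ as the geometric generic fiber of a stable curve over a complete discrete valuation ring with algebraically closed residue field, whose closed fiber is a base change of $C_0$. After a finite base change, a morphism $\overline C\to V$ extends to a regular model. The fibers of this model over the stable model are points or trees of smooth rational curves. By proper base change, every induced class lies in the image of
$$
H^1(C_0,\mathbb Z/l)\to H^1(\overline C,\mathbb Z/l).
$$

If $l=p$, let $C_0$ be a chain of supersingular elliptic curves. Then $H^1(C_0,\mathbb Z/p)=0$, a contradiction. If $l\ne p$, the stack of smooth curves of genus $g$ with a nonzero class in $H^1(-,\mathbb Z/l)$ is irreducible, because the monodromy group is $\mathrm{Sp}_{2g}(\mathbb Z/l)$ \cite[\S5]{DM}. So every nonzero class on $\overline C$ is induced. Let $C_0$ be irreducible with one node. Then $H^1(C_0,\mathbb Z/l)$ has dimension $2g-1<2g$, again a contradiction.
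\end{proof}

\section{Rigid functions}\label{s4}

We put $K=k(V)$.

\begin{defn}\label{rigid}
An element $z\in K\setminus k$ is \emph{rigid} if, for every $\eps>0$, there are a power $Q$ of $p$ and a sequence of models $A_j\subset K$ with the following properties.
\begin{itemize}
\item[(1)] $z^Q\in A_j$ for every $j$.
\item[(2)] For every $q\ge Q$ and every $j$ that is large in terms of $q$, there is a model $A'\subset A_j\cap K^q$ with $\ell(A_j/A')\le\eps q$.
\end{itemize}
\end{defn}

For example, if $\lambda_{\max}(T_V)\le0$, then every nonconstant function is rigid: take $A_j=K$ and $A'=K^q$.

\begin{thm}\label{dich}
Either $V$ has a model $A$ with $\lambda_{\min}(T_A)>0$, or $V$ has a rigid function.
\end{thm}

The proof occupies this section. Let $b\in\{0,\dots,d\}$ be the largest integer with the following property: for every $\theta>0$ there is a model $A$ such that
$$
\lambda_b(T_A)>0\quad\text{and}\quad\lambda_d(T_A)\ge-\theta\lambda_b(T_A).
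$$
The condition is empty for $b=0$. If $b=d$, the first alternative holds. So we assume that $b<d$. By the maximality of $b$, there is a constant $C\ge1$ such that
\begin{equation}\label{max}
\lambda_{b+1}(T_A)\le C\max\{0,-\lambda_d(T_A)\}\quad\text{for every model }A.
\end{equation}

We first show that the $b$ positive directions are tangent to a fibration. Step 2 below is a form of the slope method of Bost \cite{Bo} and Bogomolov--McQuillan \cite{BM}.

\begin{lem}\label{alg}
There are a model $K_0\subset K$, a subfield $k\subset M_0\subset K_0$, and $\lambda>0$ with the following properties. The extension $K_0/M_0$ is regular of transcendence degree $b$. If we put $K_j=M_0K_0^{p^j}$, then all slopes of $T_{K_j/K_{j+1}}$ are at least $p^j\lambda$ for every $j\geq0$.
\end{lem}

\begin{proof}
If $b=0$, take $M_0=K_0=K$. Let $b>0$. We choose a model $K_0$ and $\lambda,\eta>0$ such that $T_0=T_{K_0}$ satisfies the case $j=0$ of
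\begin{equation}\label{ind}
\lambda_d(T_j)\ge-\eta,\qquad\lambda_b(T_j)\ge p^j\lambda+d(C+1)\eta.
\end{equation}
Replacing $K_0$ with $K_0^q$ and rescaling $\lambda$ and $\eta$, we may assume that $K_0\subset K$.

\smallskip
\noindent\emph{Step 1.}
We construct models $K_0\supset K_1\supset\cdots$ such that $T_j=T_{K_j}$ satisfies \eqref{ind}. Suppose that $K_j$ is given. By \eqref{max}, $\lambda_{b+1}(T_j)\le C\eta$. So $T_j$ has a step $P_j$ of rank $b$, and it is defined over $K_j$ by Lemma \ref{gap}. Put $N_j=T_j/P_j$. There is no nonzero map from $P_j\otimes P_j$ or $F^*P_j$ to $N_j$. Thus $P_j$ is closed under brackets and $p$-th powers. Let $K_{j+1}$ be its field of constants. By \eqref{ek}, we have
$$
0\to N_j\to T_{j+1}\to F^*P_j\to0.
$$
Hence $\lambda_d(T_{j+1})\ge-\eta$. The $d-b+1$ smallest slopes of $T_{j+1}$ add up to at least $p\lambda_b(T_j)-d\eta$, and the $d-b$ smallest ones are at most $C\eta$ by \eqref{max}. This gives $\lambda_b(T_{j+1})\ge p\lambda_b(T_j)-d(C+1)\eta$, and \eqref{ind} follows for $j+1$.

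The map $N_j\to N_{j+1}$ is generically an isomorphism. Otherwise its cokernel modulo torsion would be a nonzero quotient of $F^*P_j$ of degree at most $dC\eta+d\eta$, contrary to \eqref{ind}. Therefore $T_0\to T_j$ has kernel $P_0$ for every $j\ge1$, and $K_0$ is generated by $b$ elements over $K_j$. Since $K_0^{p^i}\subset K_i$ and $[K_0:K_i]=p^{ib}$, we obtain
\begin{equation}\label{chain}
K_jK_0^{p^i}=K_i\quad\text{for }i\le j.
\end{equation}

\smallskip
\noindent\emph{Step 2.}
Let $L$ be a very ample line bundle on $V_{K_0}$. We claim that the $K_j$-span of $H^0(L^m)$ has dimension $O(m^b)$, uniformly in $j$.

Let $\pi:V_{K_0}\to V_{K_j}$. By \eqref{trunc}, the sheaf $\pi^*\pi_*L^m$ has a filtration with factors $L^m\otimes\bigotimes_{i<j}\mathsf T^{a_i}(P_i^\vee)$. A factor of \emph{weight} $\nu=\sum a_ip^i$ has $\lambda_{\max}\le m\deg L-\lambda\nu$. By base $p$ expansion, the factors of weight at most $x$ have total rank at most $(x+1)^b$. So a subsheaf of $\pi_*L^m$ of rank $\rho\ge2(x+1)^b$ has degree at most $\rho(m\deg L-\lambda x/2)$. This is negative for $x=3m\deg L/\lambda$. The subsheaf generated by the global sections has nonnegative degree, which proves the claim.

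\smallskip
\noindent\emph{Step 3.}
Put $M_0=\bigcap_jK_j$. Given finitely many elements of $K_0$, the space of their $K_j$-linear relations has constant dimension for $j\gg0$. Its reduced echelon basis is then independent of $j$, and has entries in $M_0$. So elements that are linearly independent over $M_0$ are linearly independent over $K_j$ for $j\gg0$. By Step 2, $\operatorname{trdeg}(K_0/M_0)\le b$.

By \eqref{chain}, $[K_{j+1}K_0^p:K_{j+1}]=p^{jb}=[K_0^p:K_j^p]$. Thus $K_{j+1}$ and $K_0^p$ are linearly disjoint over $K_j^p$. It follows that the $p$-th powers of $M_0$-linearly independent elements are $M_0$-linearly independent. This means that $K_0/M_0$ is separable. Hence $[K_0:M_0K_0^{p^j}]=p^{j\operatorname{trdeg}(K_0/M_0)}$. Since $M_0K_0^{p^j}\subset K_j$, the transcendence degree is $b$ and $M_0K_0^{p^j}=K_j$. Finally, an element of $K_0$ that is algebraic over $M_0$ is separable over $M_0$. So it lies in every $K_j$, that is, in $M_0$.
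\end{proof}

Next we study the base of this fibration. Let $\Lambda$ be the perfection of $M_0$. A \emph{base model} is a subfield $M\subset\Lambda$, finitely generated over $k$, with perfection $\Lambda$. For $q\in p^{\mathbb Z}$ with $M_0^q\subset M$, we put
$$
K(M,q)=MK_0^q=M\otimes_{M_0^q}K_0^q,\qquad P(M,q)=T_{K(M,q)/K(M,pq)}.
$$
Take $Q$ such that $M\subset M_0^{1/Q}$ and $qQ\ge1$. The tangent map $P(M_0^{1/Q},q)\to P(M,q)$ is generically an isomorphism. So Lemma \ref{alg} shows that
\begin{equation}\label{vert}
\text{all slopes of $P(M,q)$ are at least $q\lambda$.}
\end{equation}

The sheaves $T_{K(M,q)}/P(M,q)$ have generic fiber $\Der_k(M)\otimes_MK(M,q)$, and the tangent maps show that they increase with $q$. They are contained in the dual of the pull-back of the cotangent sheaf of a fixed projective variety with function field $M$. Hence their pull-backs to a fixed model stabilize. We denote the stable sheaf by $\Theta_M$. By \eqref{tower},
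\begin{equation}\label{theta}
\Theta_M=T_{K(M,q)/K(M^p,q)}\quad\text{for }q\gg0.
\end{equation}
Under this identification, $\Der_k(M)$ is a restricted Lie subalgebra of the generic fiber. We also have $\Theta_{M^p}=F^*\Theta_M$. For $q\gg0$, the $b$ largest slopes of $T_{K(M,q)}$ are those of $P(M,q)$ by \eqref{vert}, and the others are those of $\Theta_M$. Put $\eps(M)=\max\{0,-\lambda_{\min}(\Theta_M)\}$. Then \eqref{max} gives
\begin{equation}\label{small}
\lambda_{\max}(\Theta_M)\le C\eps(M).
\end{equation}

\begin{lem}\label{proj}
Every step of $\Theta_M$ is defined by a subspace of $\Der_k(M)\otimes_M\Lambda$.
\end{lem}

\begin{proof}
The fields $\Lambda K_0^q$, $q\in p^{\mathbb Z}$, have union $K^{\rm perf}$. Their intersection is $\Lambda$, because $\Lambda K_0/\Lambda$ is a finitely generated regular extension. Suppose that a step $\cS$ is not defined over $\Lambda$. Then there is a largest $q$ such that $\cS$ is defined over $\Lambda K_0^q$. For a large base model $M'\supset M$, it is defined over $K(M',q)$ but not over $K(M',pq)$.

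The sheaf $\Theta_M$ is pulled back from the model $K(M,q')\subset K(M',pq)$ for $q'\gg0$. So it has a natural connection along $P(M',q)$. By inseparable descent, this connection does not preserve $\cS$. We get a nonzero map $P(M',q)\to\mathcal Hom(\cS,\Theta_M/\cS)$. The target has negative slopes, which contradicts \eqref{vert}.
\end{proof}

\begin{lem}\label{improve}
For every base model $M$ there is a base model $M^+$ with $M\subset M^+\subset M^{1/p}$ such that
\begin{itemize}
\item[(1)] $\ell(K(M^+,q)/K(M,q))=0$ for $q\gg0$,
\item[(2)] $\lambda_{\max}(\Theta_{M^+})\le\max\{0,\lambda_{\max}(\Theta_M)\}$, and
\item[(3)] $\deg\Theta_{M^+}\ge\deg\Theta_M+(2p)^{-d}\eps(M)$.
\end{itemize}
\end{lem}

\begin{proof}
If $\eps(M)=0$, take $M^+=M$. Otherwise there is $\theta=(2p)^{-i}\eps(M)$ with $0\le i<d$ such that $\Theta_M$ has no slope in the interval $(-\theta,-\theta/2p)$. Let $\cS\subsetneq\Theta_M$ be the step, possibly zero, formed by the slopes that are at least $-\theta/2p$. We claim that some restricted Lie subalgebra of $\Der_k(M)$ defines a saturated subsheaf $\cG\subsetneq\Theta_M$ with $\lambda_{\max}(\Theta_M/\cG)\le-\theta$.

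Suppose that $\cS$ is defined over $M$. The slopes of $\cS\otimes\cS$ and $F^*\cS$ are at least $-\theta/2$. So, in view of \eqref{theta}, $\cS$ is closed under brackets and $p$-th powers, and we take $\cG=\cS$.

Otherwise, by Lemma \ref{proj}, $\cS$ is defined over $M^{1/p^e}$ for a least $e\ge1$. Restrict the map \eqref{sff} for $\cE=\Theta_M$ to $\Theta_M\subset T_{K(M,q)}$. Generically, this restriction is the base change of the corresponding map on $\Der_k(M)$, which is nonzero by Cartier descent over $M$. The gap of $\cS$ is at least $\theta/2$, so its kernel $\cG$ has the required property.

Let $M'\subset M$ be the field of constants of this subalgebra, and put $M^+=M'^{1/p}$. Applying \eqref{tower} to the fields $K(-,q)$ for $M\supset M'\supset M^p\supset M'^p$, we obtain
$$
0\to\Theta_M/\cG\to\Theta_{M'}\to F^*\cG\to0,\qquad\Theta_M/\cG=T_{K(M',q)/K(M^p,q)}
$$
for $q\gg0$. Since $\Theta_{M'}=F^*\Theta_{M^+}$, the sequence gives (2), and also
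$$
\deg\Theta_{M^+}-\deg\Theta_M=-(1-1/p)\deg(\Theta_M/\cG)\ge\theta/2.
$$
This proves (3). The slopes of $T_{K(M^+,q)/K(M,q)}$ are those of $\Theta_M/\cG$ divided by $p$, so (1) follows from \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Since $b<d$, there is $z\in M_0\setminus k$. We show that $z$ is rigid. Put $M_{i+1}=M_i^+$. By Lemma \ref{improve} (2), the degrees of the $\Theta_{M_i}$ are bounded above. So $\eps(M_i)\to0$ by (3). Given $\eps>0$, fix $i$ with $dC\eps(M_i)\le\eps$, and put $Q=p^i$. Then $z^Q\in M_i^Q\subset M_0$. For large $j$ we put $A_j=K(M_i^Q,p^j)\subset K$.

Let $q\ge Q$ and $j\gg0$, and put $A'=K(M_0^q,p^j)\subset A_j\cap K^q$. Apply $K(-,p^j)$ to the chain
$$
M_i^Q\supset M_i^{pQ}\supset\dots\supset M_i^q\supset M_{i-1}^q\supset\dots\supset M_0^q.
$$
By \eqref{loss}, \eqref{theta}, and \eqref{small}, the loss from $M_i^{p^a}$ to $M_i^{p^{a+1}}$ is at most $(p-1)p^a\eps$. The last $i$ inclusions have no loss by Lemma \ref{improve} (1). Hence $\ell(A_j/A')\le\eps q$.
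\end{proof}

\section{Frobenius determinants}\label{s5}

We detect log discrepancies by a Hadamard inequality. This is related to Temkin's description of log discrepancies by a seminorm on differential forms \cite{Te}.

Let $\KK/k$ be a finitely generated field of transcendence degree $n\geq1$, and let $\omega$ be a nonzero element of $(\Omega^n_{\KK/k})^{\otimes r}$. We put
$$
N_q=q^n(q-1)/2,
$$
and call $q>1$ \emph{admissible} if $r$ divides $N_q$. Admissible numbers exist, and their powers are admissible.

Let $x=(x_1,\dots,x_n)$ be a $p$-basis of $\KK$, and put $dx=dx_1\wedge\dots\wedge dx_n$. The monomials $x^a$ with $0\le a_i<q$, in a fixed order, form a basis $x^\bullet$ of $\KK$ over $\KK^q$. Their product is $(x_1\cdots x_n)^{N_q}$. For a $q^n$-tuple $g=(g_i)$ in $\KK$, let $\det_x(g)\in\KK^q$ be its determinant with respect to $x^\bullet$. For admissible $q$ we define the \emph{bracket}
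$$
\{g\}_q=\det\nolimits_x(g)\cdot(dx^{\otimes r}/\omega)^{N_q/r}\in\KK.
$$

\begin{lem}\label{br}
The bracket is $\KK^q$-multilinear and independent of $x$. For $c\in\KK$ we have $\{cg\}_q=c^{q^n}\{g\}_q$, where $cg=(cg_i)$. If $g^{(J)}$ is the tuple of all products $g_{i_0}g_{i_1}^q\cdots g_{i_{J-1}}^{q^{J-1}}$, then
$$
\{g^{(J)}\}_{q^J}=\pm\{g\}_q^{N_{q^J}/N_q}.
$$
\end{lem}

\begin{proof}
Put $\delta x_i=1\otimes x_i-x_i\otimes1\in\KK\otimes_{\KK^q}\KK$. The bases $(1\otimes x^a)$ and $((\delta x)^a)$ differ by a unipotent matrix. A change from $x$ to another $p$-basis $y$ respects the powers of the ideal of the diagonal, and acts on the graded pieces through the Jacobian matrix. The determinant of the action of $\mathrm{GL}_n$ on $k[\xi_1,\dots,\xi_n]/(\xi_1^q,\dots,\xi_n^q)$ is a power of $\det$. Scalar matrices show that it is $\det^{N_q}$. Hence $\det_x(y^\bullet)=(dy/dx)^{N_q}$, which gives the independence of $x$.

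The norm of $c$ over $\KK^q$ is $c^{q^n}$, which gives the formula for $\{cg\}_q$. Finally, let $g'$ be a $q'^n$-tuple. By the transitivity of determinants, the tuple $(g_ig_j'^{\,q})$ has determinant $\pm\det_x(g)^{q'^n}\det_x(g')^{q^{n+1}}$ over $\KK^{qq'}$. Since $N_{qq'}=q'^nN_q+q^{n+1}N_{q'}$, the last formula follows by induction.
\end{proof}

For a real valuation $w$ of $\KK/k$ and $\eps\ge0$, we consider the condition
\begin{equation}\tag{$\mathrm H_\eps$}
w(\{g\}_q)\ge\sum_iw(g_i)-\eps N_q\quad\text{for all admissible $q$ and all $g$}.
\end{equation}

\begin{lem}\label{local}
Let $\cY$ be a smooth variety with function field $\KK$. Assume that $\operatorname{div}\omega=-r\mathcal B$, where $\mathcal B$ has simple normal crossing support and coefficients at most one. Let $w$ be a valuation with a center on $\cY$ that satisfies $(\mathrm H_\eps)$.
\begin{itemize}
\item[(1)] If $\eps=0$, there is a stratum of $(\cY,\mathcal B)$ on which every $s\in H^0(\cY,\cO_\cY)$ with $w(s)>0$ vanishes.
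\item[(2)] If $s\in H^0(\cY,\cO_\cY)$ does not vanish identically on any stratum, then $w(s)\le C_s\eps$, where $C_s$ is independent of $w$ and $\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Take a closed point $y$ in the closure of the center, and regular parameters $x_i$ at $y$ with $\mathcal B=\sum(1-\alpha_i)(x_i=0)$. Then $\alpha_i\ge0$, and $\{x^\bullet\}_q$ is a unit times $\prod x_i^{N_q(1-\alpha_i)}$. So $(\mathrm H_\eps)$ gives $\sum\alpha_iw(x_i)\le\eps$.

Let $\Sigma$ be the smallest stratum through $y$. It is cut out by the $x_i$ with $\alpha_i=0$. Suppose that $s|_\Sigma\ne0$, and take an admissible $q$ larger than the order of $s|_\Sigma$ at $y$. The Taylor expansion of $s$ contains a monomial $x^e$ of degree less than $q$ in the variables with $\alpha_i>0$. Write $s=\sum s_a^qx^a$ with $s_a\in\cO_{\cY,y}$. Then $s_e$ is a unit. Replacing $x^e$ with $s$ in $x^\bullet$ multiplies the bracket by $s_e^q$. Hence $(\mathrm H_\eps)$ gives
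$$
w(s)\le w(x^e)+\eps N_q\le(q/\alpha+N_q)\eps,
$$
where $\alpha>0$ is a lower bound for the nonzero $\alpha_i$ that does not depend on $y$. This proves (1). In (2), the orders of $s$ on the finitely many strata are bounded, so one $q$ works for all $y$.
\end{proof}

A \emph{filtration} on a $k$-algebra $S$ is a function $\Phi:S\to[0,\infty]$ with $\Phi(0)=\infty$, $\Phi(1)=0$,
$$
\Phi(g+g')\ge\min\{\Phi(g),\Phi(g')\},\quad\text{and}\quad\Phi(gg')\ge\Phi(g)+\Phi(g').
$$
We extract a valuation from a filtration by the argument that Berkovich uses to prove that the spectrum is nonempty \cite[Theorem 1.2.1]{Be}.

\begin{prop}\label{key}
Let $S\subset\KK$ be a $k$-subalgebra with fraction field $\KK$ that is closed under the brackets. Let $c,h\in S$ be nonzero with $h\in cS$. Assume that $\Spec S[1/h]$ is a smooth variety with \'etale coordinates $x$, on which $dx^{\otimes r}/\omega$ is a unit. Let $\Phi$ be a filtration on $S$ such that $\Phi(h^l)=O(l)$ and
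\begin{equation}\label{hyp}
\Phi(\{cg\}_q)\ge\sum_i\Phi(g_i)-\eps N_q
\end{equation}
for all sufficiently large admissible $q$ and all tuples $g$ in $S$. Then there is a real valuation $w$ of $\KK/k$ that satisfies $(\mathrm H_\eps)$ and $w\ge\Phi$ on $S$.
\end{prop}

\begin{proof}
We call a filtration $\Psi$ \emph{homogeneous} if $\Psi(g^l)=l\Psi(g)$ for $l\geq1$. We use two standard constructions \cite[1.3.2]{BGR}. First, $\Psi_0(g)=\lim_l\Phi(g^l)/l$ is a homogeneous filtration with $\Psi_0\ge\Phi$. Second, if $\Psi$ is homogeneous and $\Psi(a)<\infty$, then the increasing limit
$$
\Psi_a(g)=\lim_l\bigl(\Psi(a^lg)-l\Psi(a)\bigr)
$$
is a homogeneous filtration with $\Psi_a\ge\Psi$ and $\Psi_a(ag)=\Psi(a)+\Psi_a(g)$.

Let $q$ be admissible. Put $\rho=q^n$ and $u_J=1+q+\dots+q^{J-1}$, so that $N_{q^J}=\rho^{J-1}u_JN_q$. By Lemma \ref{br},
$$
\{cg^{(J)}\}_{q^J}=\pm\bigl(c^\rho\{g\}_q^{u_J}\bigr)^{\rho^{J-1}}.
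$$
The sum of $\Phi$ over the entries of $g^{(J)}$ is at least $\rho^{J-1}\sum_i\sum_{j<J}\Phi(g_i^{q^j})$. Thus \eqref{hyp} shows that $\Psi=\Psi_0$ satisfies
\begin{equation}\label{star}
\liminf_{J\to\infty}\frac{\Psi(c^\rho\{g\}_q^{u_J})}{u_J}\ge\sum_i\Psi(g_i)-\eps N_q
\end{equation}
for all admissible $q$ and all $g$.

Property \eqref{star} passes to suprema of chains. It also passes from $\Psi$ to $\Psi_a$. Indeed, for $g'=a^{ql}g$ we have
$$
\Psi_a(c^\rho\{g\}_q^{u_J})\ge\Psi(c^\rho\{g'\}_q^{u_J})-u_J\rho ql\,\Psi(a).
$$
We apply \eqref{star} to $g'$ and then let $l\to\infty$.

Consider the homogeneous filtrations $\Psi\ge\Psi_0$ that satisfy \eqref{star} and $\Psi(hg)=\Psi_0(h)+\Psi(g)$ for all $g\in S$. One of them is $(\Psi_0)_h$. By Zorn's lemma there is a maximal one, $w$. If $w(a)<\infty$, then $w_a$ is in the same set, so $w_a=w$. Hence $w(ag)=w(a)+w(g)$ for all $a$ and $g$. Since $w(c)\le w(h)<\infty$, property \eqref{star} gives $(\mathrm H_\eps)$ for tuples in $S$. We extend $w$ to $S[1/h]$. The inequality extends too, by clearing denominators with $q$-th powers.

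It remains to see that the prime ideal $\mathfrak p=\{w=\infty\}$ of $S[1/h]$ is zero. Let $s=\sum s_a^qx^a\in\mathfrak p$. Replacing $x^a$ with $s$ in $x^\bullet$ shows that $s_a\in\mathfrak p$ for every $a$. So $\mathfrak p=\mathfrak p^2$, and $\mathfrak p=0$. Thus $w$ and $(\mathrm H_\eps)$ extend to $\KK$.
\end{proof}

\section{Minimal strata}\label{s6}

\begin{thm}\label{strata}
Let $X\overset f\to Z\to U$ be projective morphisms, where $X$ is a normal variety and $U$ is an affine variety. Let $u\in U$ be a closed point over which the fiber of $X$ is connected. Let $(X,\Delta)$ be log canonical with a log resolution $(Y,B)$. Assume that $-(K_X+\Delta)-f^*H$ is nef over $U$ for an ample $\mathbb Q$-line bundle $H$ on $Z$. Let $\mathcal W$ be the set of the images in $Z$ of those strata of $(Y,B)$ that lie over $u$, and assume that $\mathcal W\ne\emptyset$.
\begin{itemize}
\item[(i)] Let $E$ be a component of $B^{=1}$ lying over $u$, and let $W\in\mathcal W$. Then some stratum contained in $E$ is mapped into $W$.
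\item[(ii)] The set $\mathcal W$ has a smallest element.
\item[(iii)] The normalization $V$ of the smallest element is a point or has a model $A$ with $\lambda_{\min}(T_A)>0$. In particular, $V$ is simply connected.
\end{itemize}
\end{thm}

Blowing up a stratum does not change $\mathcal W$, and it maps strata onto strata. So, in (i), we may assume that $W$ is the image of a component $E'$ of $B^{=1}$; the case $W=f(X)$ is trivial. In (ii) and (iii) we may first replace $(X,\Delta)$ with $(X\times\mathbb P^1,\Delta\times\mathbb P^1+X\times\{0\})$. After blowing up, every member of $\mathcal W$ is then the image of a component of $B^{=1}$. Thus (ii) follows from (i), applied to a divisor $E$ whose image is minimal in $\mathcal W$.

We prove (i) and (iii) by putting two different filtrations on one graded ring.

\begin{notation}[The section ring]
Take $r>0$ such that $r(K_X+\Delta)$ is Cartier and $rH$ is very ample. We put
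$$
L_1=f^*(rH),\qquad L_2=\cO_X(-r(K_X+\Delta))\otimes L_1^{-1}.
$$
Choose a very ample $L_3$ such that $L_3\otimes L_1^{-1}$, $L_3\otimes L_2^{-1}$, and $L_3\otimes L_2^l$ for all $l\ge0$ are globally generated. This is possible by Fujita vanishing \cite[Theorem 1.5]{Ke} and Castelnuovo--Mumford regularity, as $L_2$ is nef over $U$. For $m\in\mathbb N^3$ put $L^m=L_1^{m_1}\otimes L_2^{m_2}\otimes L_3^{m_3}$. We define
$$
\mathbb L=\Spec_X\bigoplus_mL^m,\qquad R=\bigoplus_mH^0(X,L^m).
$$
The fraction field of $R$ is $\KK=k(\mathbb L)=k(X)(T_1,T_2,T_3)$, where $T_i$ is a local generator of $L_i$. Let $\tau$ be the local generator of $\cO_X(r(K_X+\Delta))$ dual to $T_1T_2$, viewed as a rational $r$-canonical form. Then
$$
\omega=T_1T_2\cdot\tau\otimes(\dlog T_1\wedge\dlog T_2\wedge\dlog T_3)^{\otimes r}
$$
is a rational $r$-canonical form on $\mathbb L$ that is independent of the choice of the $T_i$.

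Since $\Delta$ is effective, so is $-\operatorname{div}\omega$. Computing in \'etale coordinates at the codimension one points of the normal variety $\mathbb L$, we see that the bracket of regular functions is regular. Hence $R$ is closed under the brackets, and so is the analogous ring for any open subset of $X$. The bracket of homogeneous elements is homogeneous.
\end{notation}

\begin{notation}[The graded ring]
Let $E$ be a component of $B^{=1}$ lying over $u$. It is a smooth projective variety. Extend $\ord_E$ to $\KK$ by $v_E(\sum g_mT^m)=\min\ord_E(g_m)$, where the $T_i$ are generators at the center of $E$. We put
$$
S=\operatorname{gr}_{v_E}R=\bigoplus_{m\in\mathbb N^3,\ \mu\in\mathbb N}S_{m,\mu}\subset\overline\KK=k(E)(t,T_1,T_2,T_3),
$$
where $t$ is the initial form of a local equation of $E$. Every homogeneous element of $\overline\KK$ is a quotient of homogeneous elements of $S$. On $\overline\KK$ we use the brackets given by
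$$
\overline\omega=T_1T_2\cdot\operatorname{Res}_E\tau\otimes(\dlog t\wedge\dlog T_1\wedge\dlog T_2\wedge\dlog T_3)^{\otimes r}.
$$

Let $\cY$ be the fiber product over $E$ of $\mathbb L\times_XE$ and the projective completion of the normal bundle of $E$. It is smooth with function field $\overline\KK$, and $\operatorname{div}\overline\omega=-r\mathcal B$, where
$$
\mathcal B=B_E+(1-\tfrac1r)(T_1=0)+(1-\tfrac1r)(T_2=0)+(T_3=0)+(t=0)+(t=\infty).
$$
Every stratum of $(\cY,\mathcal B)$ maps onto a stratum of $(E,B_E)$, and no stratum is contained in $(T_1=0)$. Consequently, a section of $\cO_Z(lrH)$, viewed as a regular function on $\cY$, vanishes on a stratum if and only if it vanishes on the image of that stratum in $Z$.
\end{notation}

\begin{lem}\label{gr}
\begin{itemize}
\item[(1)] For nonzero $g_i\in\KK$ we have $v_E(\{g\}_q)\ge\sum v_E(g_i)$. Up to sign, the bracket of the initial forms of the $g_i$ is the class of $\{g\}_q$ in degree $\sum v_E(g_i)$. In particular, $S$ is closed under the brackets.
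\item[(2)] Every nonzero homogeneous $c\in S$ divides a nonzero homogeneous $h\in S$ such that $S[1/h]$ is as in Proposition \ref{key}.
\item[(3)] Every real valuation $w$ of $\overline\KK/k$ that is nonnegative on $S$ has a center on $\cY$.
\end{itemize}
\end{lem}

\begin{proof}
Take a $p$-basis $x$ of $\KK$ consisting of an equation of $E$, lifts of a $p$-basis of $k(E)$, and the $T_i$. Then $v_E(\sum g_a^qx^a)=\min_av_E(g_a^qx^a)$, and the initial forms of the $x_i$ are a $p$-basis of $\overline\KK$. Since $E$ has coefficient one in $B$, the form $\omega$ is a $v_E$-unit times $(dx/x_1\cdots x_n)^{\otimes r}$. So $\{g\}_q$ is a $v_E$-unit times $\det_x(g)\prod_ax^a$. Expanding the determinant gives (1).

Choose an affine open set $E^\circ\subset E\setminus\Supp B_E$ with \'etale coordinates, on which the $L_i$ and the normal bundle are trivial. Then $S\subset\cO(E^\circ)[t^{\pm1},T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]$. Let $h$ be $c$ times a common homogeneous denominator of finitely many homogeneous generators of the latter algebra. This gives (2).

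In (3), $w$ has a center on $E$. Let the $T_i$ be generators there. If $L^m$ is globally generated, then $S$ contains $T^m$ times a unit, so $w(T^m)\ge0$. Hence $w(T_1)\ge0$ and $w(T_3)+lw(T_2)\ge0$ for all $l\ge0$. So $w(T_i)\ge0$ for every $i$, as required.
\end{proof}

Below, we define filtrations on the homogeneous elements of $S$, and extend them by taking the minimum over the homogeneous components. By multilinearity, it is enough to check \eqref{hyp} for homogeneous elements.

\begin{proof}[Proof of Theorem \ref{strata} {\rm(i)}]
Let $W$ be the image of $E'$. There is a constant $C'$ such that
\begin{equation}\label{izumi}
v_{E'}(g)\le C'(v_E(g)+m_1+m_2+m_3)\quad\text{for }0\ne g\in H^0(X,L^m).
\end{equation}
Indeed, after multiplying by general sections of $L_3\otimes L_1^{-1}$ and $L_3\otimes L_2^{-1}$, we may assume that $g$ lies in the normal finitely generated domain $\bigoplus_lH^0(X,L_3^l)$. The fiber over $u$ is connected, so the divisorial valuations $v_E+\deg$ and $v_{E'}+\deg$ are centered at the same closed point of its spectrum. By Rees's form of Izumi's theorem \cite{Re}, each is bounded by a multiple of the other.

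For $0\ne\overline g\in S_{m,\mu}$, let $\Phi(\overline g)$ be the maximum of $v_{E'}(g)$ over all $g\in H^0(X,L^m)$ with initial form $\overline g$. This is a filtration, and $\Phi(h^l)=O(l)$ by \eqref{izumi}. Lemma \ref{gr} (1), applied to both $E$ and $E'$, gives \eqref{hyp} with $c=1$ and $\eps=0$. By Proposition \ref{key}, there is a valuation $w\ge\Phi$ satisfying $(\mathrm H_0)$. It has a center on $\cY$ by Lemma \ref{gr} (3). Let $\Sigma\subset\cY$ be the stratum given by Lemma \ref{local} (1).

If a section of $\cO_Z(lrH)$ vanishes on $W$, its class in $S_{(l,0,0),0}$ has $\Phi>0$. So it vanishes on $\Sigma$. Since $H$ is ample, $\Sigma$ is mapped into $W$. The image of $\Sigma$ in $E$ is the required stratum.
\end{proof}

For (iii) we use a Harder--Narasimhan filtration. In characteristic zero, such filtrations are compared with log discrepancies in \cite{XZ}.

\begin{proof}[Proof of Theorem \ref{strata} {\rm(iii)}]
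We may assume that $\dim V>0$. By Theorem \ref{dich} and Proposition \ref{sc}, it is enough to show that $V$ has no rigid function. Suppose that $z\in K=k(V)$ is rigid. Let $D$ be its polar divisor, and put $\delta=\deg D>0$.

Choose $E$ whose image is the smallest element of $\mathcal W$. Then every stratum of $(\cY,\mathcal B)$ dominates $V$. Choose a section $s$ of some $\cO_Z(lrH)$ whose pull-back to $V$ is nonzero and has divisor at least $D$. We regard $s$ as an element of $S$. It does not vanish identically on any stratum of $(\cY,\mathcal B)$. Fix $\eps>0$ such that
$$
4C_s\eps<\delta,
$$
where $C_s$ is the constant in Lemma \ref{local} (2). Take $Q$ and $A_j$ as in Definition \ref{rigid}, and let $\pi_j:V\to V_{A_j}$.

\smallskip
\noindent\emph{Step 1: sheaves on $V$.}
Let $\Gamma$ be the image of $E$ in $X$, with normalization $\Gamma^\nu$. We have surjective morphisms $E\to\Gamma^\nu\to V$. Let $\mathfrak a_\mu\subset\cO_X$ be the ideal of the functions with $\ord_E\ge\mu$. The $\cO_\Gamma$-module
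$$
\cS_{m,\mu}=(\mathfrak a_\mu/\mathfrak a_{\mu+1})\otimes L^m
$$
is a subsheaf of the constant sheaf $\overline\KK$. By Lemma \ref{gr} (1), applied over affine open subsets of $X$, the sheaf of algebras $\bigoplus\cS_{m,\mu}$ is closed under the brackets. Let $\cG_{m,\mu}$ be the direct image on $V$ of $\cO_{\Gamma^\nu}\cdot\cS_{m,\mu}$. These sheaves are coherent and torsion-free, they form a graded algebra, and $S_{m,\mu}\subset H^0(V,\cG_{m,\mu})$.

Let $c\in S$ be a nonzero restriction to $\Gamma$ of a section of a power of $L_3$, chosen to lie in the conductor of $\Gamma^\nu\to\Gamma$. Multiplication by $c$ sends $\bigoplus\cO_{\Gamma^\nu}\cdot\cS_{m,\mu}$ into $\bigoplus\cS_{m,\mu}$. So the operation $g\mapsto\{cg\}_q$ preserves the former sheaf over inverse images of affine open subsets of $\Gamma$. It is linear over $q$-th powers, so it does so over all open subsets of $\Gamma^\nu$. Hence it gives $K^q$-multilinear maps between the sheaves $\cG_{m,\mu}$.

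\smallskip
\noindent\emph{Step 2: the filtration.}
For $0\ne g\in S_{m,\mu}$, we put
$$
\Phi_j(g)=\sup\{\lambda_{\min}(\cE)\mid\cE\subset\pi_{j*}\cG_{m,\mu},\ g\text{ lies in the generic fiber of }\cE\}
$$
and $\Phi(g)=\liminf_j\Phi_j(g)$. The subsheaf generated by $g$ shows that $\Phi_j(g)\ge0$. Sums and products of subsheaves give the two inequalities in the definition of a filtration.

Let $0\ne h\in S_{m,\mu}$. It is a section of $\mathcal N=L^m(-\mu E)|_E$, and $\cG_{im,i\mu}$ is contained in the direct image of $\mathcal N^i$. Choose a subvariety of $E$ on which $h$ is nonzero and which maps generically finitely onto $V$. Let $E_0$ be its normalization, with Stein factorization $E_0\to V_0\to V$. Let $\cE$ be a sheaf occurring in the definition of $\Phi_j(h^i)$. Its pull-back to $V_0$ has a nonzero map to the direct image of $\mathcal N^i|_{E_0}$. In codimension one, this direct image is the $i$-th power of a fixed sheaf of rank one. Hence $\Phi(h^i)=O(i)$. The case $h=1$ gives $\Phi(1)=0$. So $\Phi$ is a filtration.

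Let $D_j$ be the polar divisor of $z^Q$ on $V_{A_j}$. Then $\pi_j^*D_j=QD$. Multiplication by $s^Q$ embeds $\cO(D_j)$ into $\pi_{j*}\cG_{(Ql,0,0),0}$. Therefore
\begin{equation}\label{gain}
\Phi(s^Q)\ge Q\delta.
\end{equation}

\smallskip
\noindent\emph{Step 3: the Hadamard inequality.}
Let $q\ge Q$ be admissible, let $j\gg0$, and take $A'\subset A_j\cap K^q$ with $\ell(A_j/A')\le\eps q$. Let $g_1,\dots,g_{q^n}\in S$ be nonzero and homogeneous, where $n=\dim\cY$. Let $\cE_i$ be a sheaf occurring in the definition of $\Phi_j(g_i)$. Its direct image $\cE_i'$ on $V_{A'}$ satisfies $\lambda_{\min}(\cE_i')\ge\lambda_{\min}(\cE_i)-\eps q$.

Since $A'\subset K^q$, Step 1 gives a linear map from $\bigotimes_i\cE_i'$ to the direct image on $V_{A'}$ of some $\cG_{m,\mu}$. By adjunction, it gives a map from the pull-back of $\bigotimes_i\cE_i'$ to $\pi_{j*}\cG_{m,\mu}$ on $V_{A_j}$. The generic fiber of its image contains $\{cg\}_q$. Thus
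$$
\Phi_j(\{cg\}_q)\ge\sum_i\Phi_j(g_i)-\eps q^{n+1}\ge\sum_i\Phi_j(g_i)-4\eps N_q.
$$
Letting $j\to\infty$, we obtain \eqref{hyp} with $4\eps$ in place of $\eps$.

By Proposition \ref{key} and Lemma \ref{gr}, there is a valuation $w\ge\Phi$ that has a center on $\cY$ and satisfies $(\mathrm H_{4\eps})$. Now \eqref{gain} and Lemma \ref{local} (2) give $\delta\le w(s)\le4C_s\eps<\delta$. This is a contradiction.
\end{proof}

\section{Simple connectedness of log Fano pairs}

Let $(X,\Delta)$ and $f:X\to Z$ be as in Theorem \ref{main}. Let $X_i$ be the irreducible components of $X$, and let $(Y_i,B_i)$ be log resolutions of their normalizations. A \emph{stratum of $Z$} is the image of a stratum of some $(Y_i,B_i)$.

\begin{lem}\label{glue}
There is a smallest stratum of $Z$, and its normalization is simply connected.
\end{lem}

\begin{proof}
By Theorem \ref{strata} with $U=\Spec k$, the strata of $(Y_i,B_i)$ have a smallest image $W_i\subset Z$, whose normalization is simply connected. We show that all the $W_i$ are equal. The scheme $X$ is connected and $S_2$, so it is connected in codimension one. Thus we may assume that $X_i$ and $X_j$, with $i\neq j$, contain a common prime divisor $D$.

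At the generic point of $D$, the scheme $X$ has a node with two regular branches. Let $E_i\subset B_i^{=1}$ and $E_j\subset B_j^{=1}$ be the strict transforms of $D$. Both are birational to $D$. Take an even $r$ such that $r(K_X+\Delta)$ is Cartier. At a node, a generator of the dualizing sheaf has opposite residues on the two branches. So a local generator of $\cO_X(r(K_X+\Delta))$ has the same residue on $E_i$ and on $E_j$. The divisors of these residues are $-rB_{E_i}$ and $-rB_{E_j}$. Hence every divisorial valuation of $k(D)$ has the same log discrepancy for $(E_i,B_{E_i})$ and $(E_j,B_{E_j})$. The strata of these two pairs therefore have the same images in $Z$.

By Theorem \ref{strata} (i), $W_i$ is the image of a stratum of $(E_i,B_{E_i})$. So it is the image of a stratum of $(E_j,B_{E_j})$, and $W_j\subset W_i$. By symmetry, $W_i=W_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
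Let $\widetilde Z\to Z$ be a connected finite \'etale cover of degree $e$. As in \cite{F1}, we pull back the whole structure. The scheme $\widetilde X=X\times_Z\widetilde Z$ is connected, since $f$ is surjective with connected fibers. The morphism $\widetilde X\to\widetilde Z$ satisfies the assumptions of the theorem, with log resolutions obtained by base change. The strata of $\widetilde Z$ are the irreducible components of the inverse images of the strata of $Z$.

Let $W$ be the smallest stratum of $Z$. By Lemma \ref{glue}, the cover splits over the normalization of $W$. So the inverse image of $W$ has $e$ irreducible components. Each of them is a stratum of $\widetilde Z$ of minimal dimension. By Lemma \ref{glue} for $\widetilde Z$, there is only one such stratum. Hence $e=1$.

For the last statement, take $Z=X$ and $H=-(K_X+\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}]
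By Theorem \ref{main}, we may assume that $\dim U>0$. Take a connected finite \'etale cover of $\pi^{-1}(u)$. By proper base change, it extends to a connected finite \'etale cover $\widetilde X\to X$ after we replace $U$ with an affine \'etale neighborhood of $u$.

Let $(Y,B)$ be the given log resolution, with $\mathfrak m_u\cO_Y=\cO_Y(-G)$. Let $\gamma\ge0$ be the largest number such that $B+\gamma G$ has coefficients at most one. Choose generators $s_0,\dots,s_N$ of $\mathfrak m_u$ with $N\ge1$, and an integer $l>\gamma$. Put $P=(\mathbb P^N)^l$, with coordinates $a_{ji}$ on the $j$-th factor. On $X\times P$ we put
$$
\Delta'=\Delta\times P+\frac\gamma l\sum_{j=1}^l\Bigl(\sum_ia_{ji}s_i=0\Bigr).
$$
On $Y\times P$, the $j$-th divisor is the sum of $G\times P$ and a family of hyperplanes in the $j$-th factor. So $Y\times P$ is a log resolution of $(X\times P,\Delta')$, this pair is log canonical, and it has a stratum lying over $u$.

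Theorem \ref{strata} applies to the projection $X\times P\to X$ with $H=-(K_X+\Delta)$. It also applies to $\widetilde X\times P\to\widetilde X$. Counting the components of the inverse image of the smallest element of $\mathcal W$, as in the previous proof, we see that $\widetilde X\to X$ has degree one.

If $\dim X\le3$, the required log resolutions exist over affine open subsets of $U$. So all closed fibers are simply connected. Every finite \'etale cover of $X$ is then trivial \'etale locally on $U$, and descends to $U$. Since the fibers are connected, this gives the isomorphism of fundamental groups.
\end{proof}

We close with an example that shows why the minimal stratum and the target $Z$ appear in our statements.

\begin{ex}[{cf.~\cite[Example 6.3]{F1}}]
Let $X\subset\mathbb P^3$ be the cone over a smooth plane cubic $C$. It is a log canonical Fano surface. Every model of $X$ has a separable rational map onto a Frobenius twist of $C$, and hence a nonzero regular one-form on its smooth locus. So no model of $X$ has $\lambda_{\min}(T)>0$, and $X$ has rigid functions. The minimal stratum is the vertex.

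Let $f:Y\to X$ be the blow-up of the vertex, with exceptional curve $E$. Then $-(K_Y+E)=-f^*K_X$ is nef and big, and Theorem \ref{main} applies to $f$. The target $X$ is simply connected, while $Y$, a $\mathbb P^1$-bundle over $C$, is not.
\end{ex}

\end{document}
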